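\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}

\title{The Error Exponent for Gauss-Markov Signals in Noise:\\
A Short Proof from One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The miss-probability exponent of the Neyman-Pearson detector for a
Gauss-Markov signal in white Gaussian noise was found in closed form by
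Sung, Tong and Poor. A short, self-contained proof of their theorem is
given. The miss probability is bounded on both sides by a single
tridiagonal determinant, evaluated at slightly different signal powers.
The growth rate of this determinant is a root of a quadratic, and the
exponent is read off from the root and its derivative. No ergodic
theorem, Kalman filter convergence theorem, Toeplitz eigenvalue theorem
or generalized Stein lemma is needed. The proof covers every level and
every correlation coefficient, and it extends to the vector model. It
also gives the phase transition at unit signal-to-noise ratio (SNR),
with an explicit formula for the optimal correlation.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the test between the hypotheses
\begin{equation}\label{eq:hyp}
\begin{array}{lcl}
H_0 &:& y_i=w_i,\qquad i=1,\dots,n,\\
H_1 &:& y_i=s_i+w_i,
\end{array}
\end{equation}
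where $\{w_i\}$ is white Gaussian noise of variance $\sigma^2>0$ and
$\{s_i\}$ is a stationary Gauss-Markov signal independent of the noise.
Fix a level $\alpha\in(0,1)$. Let $P_M$ be the least miss probability
among all tests, randomized or not, whose false-alarm probability is at
most $\alpha$; it is attained by the Neyman-Pearson detector. The
\emph{error exponent} is
\begin{equation}\label{eq:K}
K=\lim_{n\to\infty}-\frac1n\log P_M .
\end{equation}

Sung, Tong and Poor \cite{STP} expressed $K$ through two steady-state
variances of the innovations. The first, $R_e$, is the usual variance
under $H_1$. The second, $\tilde R_e$, is the output variance of the same
filter when its input is noise alone. Much of their proof concerns the
long-run behavior of this mismatched, time-varying filter. Our purpose is
to show that this analysis can be left out.

\subsection{Summary of Results}

Let $\Tbf_n$ be the covariance matrix of $(s_1,\dots,s_n)/\sigma$.
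Multiply the signal power by a free parameter $\gamma>0$, and put
\begin{equation}\label{eq:d}
d_n(\gamma)=\det(\Ibf+\gamma\Tbf_n),\qquad d_0(\gamma)=1 .
\end{equation}
We prove the formula of \cite[Theorem 1]{STP} in three steps.
\begin{enumerate}
\item The determinants obey a three-term recurrence, so
$d_n(\gamma)^{1/n}$ tends to a root $r(\gamma)$ of a quadratic.
\item Markov's inequality bounds $P_M$ from above in terms of $d_n(1)$
and $d_n(\gamma)$ with $\gamma<1$. H\"older's inequality bounds it from
below by the same expression with $\gamma>1$. Letting $\gamma\to1$ gives
\begin{equation}\label{eq:Kr}
K=\frac12\log r(1)-\frac{r'(1)}{2r(1)} .
\end{equation}
\item Solving and differentiating the quadratic gives
\begin{equation}\label{eq:tangent}
R_e=\sigma^2r(1),\qquad \tilde R_e=\sigma^2\,[\,r(1)-r'(1)\,].
\end{equation}
\end{enumerate}
A few further lines identify these constants as limits of innovation
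variances and recover the spectral form of $K$. We then derive the
remaining theorems of \cite{STP}: the behavior of $K$ in the correlation
and in the SNR, and the vector case. One extra inequality extends
(\ref{eq:Kr}) and (\ref{eq:tangent}) to every stationary Gaussian signal.

\subsection{Related Works}

The paper \cite{STP} contains two derivations. Both start from a general
Stein lemma for dependent data \cite{Chen}, which reduces the problem to
a law of large numbers for the log-likelihood ratio. The first derivation
uses Schweppe's innovations representation \cite{Schweppe}, the
exponential convergence of the Kalman filter and the ergodic theorem, and
treats perfect correlation separately. Hachem, Moulines and Roueff
\cite{HMR} carried this method over to random sampling times by means of
a stability theory for Markov chains. The second derivation uses the
eigenvalue distribution of Toeplitz matrices \cite{GS} and a strong law
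for quadratic forms to reach a spectral integral, which is then evaluated
by spectral factorization. Abou Faycal, Fahs and Issa \cite{AFI} recently
obtained that integral, for levels below $1/2$, from typical sets, a
central limit theorem and circulant approximation.

Closest to our method is the work on the moment generating function of
the log-likelihood ratio. That this function involves only the determinant
(\ref{eq:d}) at two signal powers is classical; for continuous time see
Collins \cite{Collins} and Van Trees \cite{VT}. In discrete time it is
usually combined with the Toeplitz eigenvalue theorem and a large
deviations theorem of G\"artner-Ellis type \cite{BGR,CV,STP2}. Our other
tools are also old. The two bounds on $P_M$ are Chernoff's bound
\cite{Chernoff} and the standard converse by R\'enyi divergence (see,
e.g., \cite{PV}). The tridiagonal structure behind the matrix
$(a^{|l-m|})$ is familiar from \cite{KMS}. Differentiating with respect
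to the SNR is the idea of Guo, Shamai and Verd\'u \cite{GSV}; indeed
$\frac12\log r(\gamma)$ is a mutual information rate. What we add is the
observation that these elementary tools suffice for the whole theorem,
because by (\ref{eq:tangent}) the mismatched variance $\tilde R_e$ is
obtained from the matched one by differentiation. None of the works just
cited is invoked in the proofs.

\subsection{Notation and Organization}

Boldface letters denote column vectors and matrices, and the superscripts
$T$ and $H$ denote transpose and conjugate transpose. A matrix is
\emph{stable} if its eigenvalues lie in the open unit disk. The densities
of $\ybf_n=(y_1,\dots,y_n)^T$ under $H_0$ and $H_1$ are $p_0$ and $p_1$,
and the corresponding expectations are $\Ebb_0$ and $\Ebb_1$. Logarithms
are natural.

Section \ref{sec:model} fixes the model and Section \ref{sec:main} states
the main theorem. Sections \ref{sec:prop} and \ref{sec:vector} treat the
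properties of the exponent and the vector case, and Section
\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Data Model}\label{sec:model}

The scalar signal is generated by
\begin{equation}\label{eq:model}
s_{i+1}=as_i+u_i,\qquad s_1\sim\Nc(0,\Pi_0),\qquad
u_i\sim\Nc(0,Q),\qquad Q=\Pi_0(1-a^2),
\end{equation}
where $0\le a\le1$, $\Pi_0\ge0$, and $s_1$, the $u_i$ and the $w_i$ are
mutually independent. The signal is stationary, and the SNR is
$\Gamma=\Pi_0/\sigma^2$. For $a<1$ the observations under $H_1$ have the
spectrum
\begin{equation}\label{eq:spec}
S_y(\omega)=\sigma^2+S_s(\omega),\qquad
S_s(\omega)=\frac{Q}{|1-ae^{j\omega}|^2}.
\end{equation}
The \emph{innovation} at time $n$ is
$e_n=y_n-\Ebb_1\{y_n\mid y_1,\dots,y_{n-1}\}$. It is a fixed linear
function of the data, so it has a variance under either hypothesis.

\section{Error Exponent for Gauss-Markov Signal in Noise}\label{sec:main}

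\begin{theorem}[Error exponent; {\cite[Theorem 1]{STP}}]\label{th:main}
For the model (\ref{eq:hyp}), (\ref{eq:model}), with any $0\le a\le1$ and
any $\alpha\in(0,1)$, the limit (\ref{eq:K}) exists and equals
\begin{equation}\label{eq:main}
K=\frac12\log\frac{R_e}{\sigma^2}+\frac12\frac{\tilde R_e}{R_e}-\frac12,
\end{equation}
where
\begin{gather}
R_e=P+\sigma^2,\qquad
\tilde R_e=\sigma^2\left(1+
\frac{a^2P^2}{P^2+2\sigma^2P+(1-a^2)\sigma^4}\right),\label{eq:R}\\
P=\frac12\sqrt{[\sigma^2(1-a^2)-Q]^2+4\sigma^2Q}
-\frac12\sigma^2(1-a^2)+\frac Q2 .\label{eq:P}
\end{gather}
(At $a=1$ we have $P=0$, and $\tilde R_e$ is read as $\sigma^2$.)
Moreover, $\Ebb_1e_n^2\to R_e$ and $\Ebb_0e_n^2\to\tilde R_e$, and $P$ is
the limiting mean-square error of the best one-step predictor of $s_n$
under $H_1$. For $a<1$,
\begin{equation}\label{eq:Kspec}
K=\frac1{4\pi}\int_0^{2\pi}\left(\log\frac{S_y(\omega)}{\sigma^2}
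+\frac{\sigma^2}{S_y(\omega)}-1\right)d\omega .
\end{equation}
\end{theorem}

\emph{Proof:} Given in the Appendix.

\medskip
The reason behind (\ref{eq:tangent}) is easy to picture. The error
variance of any \emph{fixed} predictor is an affine function of the
signal power $\gamma$. The optimal error variance $\sigma^2r(\gamma)$ is
the lower envelope of these lines. The predictor designed for $\gamma=1$
therefore corresponds to the tangent at $\gamma=1$. The height of this
tangent is $R_e$ at $\gamma=1$, which is $H_1$, and $\tilde R_e$ at
$\gamma=0$, which is $H_0$.

\section{Properties of Error Exponent}\label{sec:prop}

The dependence of $K$ on the correlation was analyzed in \cite{STP} by
contour integration. Starting from (\ref{eq:Kr}), one change of variable
is enough, and it also locates the maximum. We exclude $\Gamma=0$, for
which $K=0$.

\begin{theorem}[$K$ vs.\ correlation; cf.\ {\cite[Theorem 2]{STP}}]
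\label{th:corr}
Let $\Gamma>0$. For $0\le a<1$,
\begin{equation}\label{eq:KD}
K=\frac12\log\frac{\Delta+1+\Gamma}{\Delta+1-\Gamma}-\frac{\Gamma}{2\Delta},
\qquad \Delta=\sqrt{(1+\Gamma)^2+\frac{4\Gamma a^2}{1-a^2}} .
\end{equation}
As a function of $a$, the exponent is continuous on $[0,1]$.
\begin{itemize}
\item[(i)] If $\Gamma\ge1$, it is strictly decreasing.
\item[(ii)] If $\Gamma<1$, it increases strictly up to a point
$a^*\in(0,1)$ and decreases strictly afterwards, where
\begin{equation}\label{eq:astar}
(a^*)^2=\frac{(1+\rho)^2-(1+\Gamma)^2}{(1+\rho)^2-(1-\Gamma)^2},
\qquad\rho=\sqrt{2-\Gamma^2}.
\end{equation}
In particular $a^*\to1$ as $\Gamma\to0$. With $r_e=R_e/\sigma^2$, the
point $a^*$ is the only solution in $[0,1)$ of
\begin{equation}\label{eq:stat}
[1+a^2+\Gamma(1-a^2)]^2-2(r_e+a^4/r_e)=0 .
\end{equation}
\end{itemize}
\end{theorem}

\emph{Proof:} Given in the Appendix.

\begin{theorem}[$K$ vs.\ SNR; cf.\ {\cite[Theorem 3]{STP}}]\label{th:snr}
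For fixed $0\le a<1$, the exponent is strictly increasing in $\Gamma$,
and $K=\frac12\log[1+\Gamma(1-a^2)]-\frac12+o(1)$ as $\Gamma\to\infty$.
\end{theorem}

\emph{Proof:} Given in the Appendix.

\section{Extension to the Vector Case}\label{sec:vector}

Now let the signal in (\ref{eq:hyp}) be $s_i=\hbf^T\sbf_i$, where
\begin{equation}\label{eq:vec}
\sbf_{i+1}=\Abf\sbf_i+\Bbf\ubf_i,\qquad \ubf_i\sim\Nc(\mathbf 0,\Qbf).
\end{equation}
Here $\Abf$ is stable, $\sbf_1$ has the stationary zero-mean Gaussian law,
and $\sbf_1$, the $\ubf_i$ and the $w_i$ are mutually independent. The
spectrum of the observations under $H_1$ is
\begin{equation}\label{eq:vspec}
S_y(\omega)=\sigma^2+\hbf^T(e^{j\omega}\Ibf-\Abf)^{-1}\Bbf\Qbf\Bbf^T
(e^{-j\omega}\Ibf-\Abf^T)^{-1}\hbf .
\end{equation}

\begin{theorem}[Error exponent; cf.\ {\cite[Theorem 4]{STP}}]\label{th:vec}
\mbox{}
\begin{itemize}
\item[(i)] Let $\{s_i\}$ be any zero-mean stationary Gaussian signal
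independent of the noise. Then $R_e=\lim\Ebb_1e_n^2$ and
$\tilde R_e=\lim\Ebb_0e_n^2$ exist, and (\ref{eq:main}) holds for every
$\alpha\in(0,1)$.
\item[(ii)] For the model (\ref{eq:vec}),
\[
R_e=\sigma^2+\hbf^T\Pbf\hbf,\qquad
\tilde R_e=\sigma^2(1+\hbf^T\tilde\Pbf\hbf).
\]
Here $\Pbf$ is the unique symmetric solution of
\begin{equation}\label{eq:ric}
\Pbf=\Abf\Pbf\Abf^T+\Bbf\Qbf\Bbf^T
-\frac{\Abf\Pbf\hbf\hbf^T\Pbf\Abf^T}{\sigma^2+\hbf^T\Pbf\hbf}
\end{equation}
for which $\Fbf=\Abf-\kbf\hbf^T$ is stable, where
$\kbf=\Abf\Pbf\hbf/(\sigma^2+\hbf^T\Pbf\hbf)$, and $\tilde\Pbf$ is the
unique solution of $\tilde\Pbf=\Fbf\tilde\Pbf\Fbf^T+\kbf\kbf^T$. The
spectral form (\ref{eq:Kspec}) holds with the spectrum (\ref{eq:vspec}).
\end{itemize}
\end{theorem}

\emph{Proof:} Given in the Appendix.

\section{Conclusion}\label{sec:concl}

The exponent of Sung, Tong and Poor is determined by the growth rate of
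$\det(\Ibf+\gamma\Tbf_n)$ near $\gamma=1$. The value of this rate gives
the innovation variance under $H_1$, and its slope then gives the variance
under $H_0$. For the scalar Gauss-Markov model the rate solves a
quadratic, from which the closed form and the phase transition follow by
elementary calculus.

\section*{Appendix}

Dividing the data by $\sigma$ does not change the testing problem, and it
divides $\Pi_0,Q,P,\Qbf,\Pbf,R_e,\tilde R_e$ by $\sigma^2$. We therefore
take $\sigma=1$ throughout. We write
$r_n(\gamma)=d_n(\gamma)/d_{n-1}(\gamma)$.

\bigskip
\noindent\emph{Proof of Theorem \ref{th:main}}

Steps 1--3 prove the formula (\ref{eq:main})--(\ref{eq:P}). Steps 4 and 5
prove the supplementary statements.

\medskip
\emph{Step 1: The determinant.} Fix $\gamma>0$ and put $c=1+a^2+\gamma Q$.
The matrix $\Ibf+\gamma\Tbf_n$ is the covariance of the variables
$v_i=\sqrt\gamma\,s_i+w_i$. For $i\ge2$, replace $v_i$ by
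\[
v_i-av_{i-1}=\sqrt\gamma\,u_{i-1}+w_i-aw_{i-1}.
\]
This unit triangular substitution preserves the determinant. The new
covariance is tridiagonal, with diagonal $(1+\gamma\Pi_0,c,\dots,c)$ and
off-diagonal entries $-a$. Hence $d_n=c\,d_{n-1}-a^2d_{n-2}$ for $n\ge2$,
that is,
\[
r_n=c-a^2/r_{n-1},\qquad r_1=1+\gamma\Pi_0\ge1 .
\]
The map $x\mapsto c-a^2/x$ is nondecreasing and sends $[1,\infty)$ into
$[1,c]$. So $r_n(\gamma)$ is monotone and bounded, and its limit
$r(\gamma)\ge1$ satisfies
\begin{equation}\label{eq:quad}
r+a^2/r=c=1+a^2+\gamma Q .
\end{equation}
The roots of $r^2-cr+a^2$ have product $a^2\le1$, so the limit is the
larger one, $r(\gamma)=\frac12(c+\sqrt{c^2-4a^2})$. This is differentiable
in $\gamma$: if $Q>0$ then $c>2a$, and if $Q=0$ then $r\equiv1$. Since
$d_n=r_1\cdots r_n$,
\begin{equation}\label{eq:rate}
\tfrac1n\log d_n(\gamma)\to\log r(\gamma).
\end{equation}

\medskip
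\emph{Step 2: The miss probability.} Let $\Sig=\Ibf+\Tbf_n$. For
$\gamma>0$, the matrix
$\gamma\Ibf+(1-\gamma)\Sig^{-1}=\Sig^{-1}(\Ibf+\gamma\Tbf_n)$ is positive
definite with determinant $d_n(\gamma)/d_n(1)$. The Gaussian integral
therefore gives
\begin{equation}\label{eq:M}
M_n(\gamma):=\int p_0^{\gamma}\,p_1^{1-\gamma}
=d_n(1)^{\gamma/2}\,d_n(\gamma)^{-1/2}.
\end{equation}

Let $\gamma<1$, and consider the test that accepts $H_0$ when
$p_0\ge tp_1$. Its miss probability is at most $1/t$. By Markov's
inequality, its false-alarm probability is at most
$\Ebb_0(tp_1/p_0)^{1-\gamma}=t^{1-\gamma}M_n(\gamma)$. Choosing $t$ to
make this equal to $\alpha$, we get
\begin{equation}\label{eq:lower}
-\log P_M\ \ge\ \frac{\log M_n(\gamma)-\log\alpha}{\gamma-1}
\qquad(0<\gamma<1).
\end{equation}

Let $\gamma>1$, and let $\phi(\ybf_n)\in[0,1]$ be the probability that a
test of level $\alpha$ accepts $H_0$. H\"older's inequality gives
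\[
1-\alpha\le\Ebb_1\{\phi\,p_0/p_1\}
\le M_n(\gamma)^{1/\gamma}(\Ebb_1\phi)^{1-1/\gamma}.
\]
As $\Ebb_1\phi$ is the miss probability of the test,
\begin{equation}\label{eq:upper}
-\log P_M\ \le\ \frac{\log M_n(\gamma)-\gamma\log(1-\alpha)}{\gamma-1}
\qquad(\gamma>1).
\end{equation}

Divide (\ref{eq:lower}) and (\ref{eq:upper}) by $n$. By (\ref{eq:rate})
and (\ref{eq:M}), each right side tends to
\[
\frac12\log r(1)-\frac12\,\frac{\log r(\gamma)-\log r(1)}{\gamma-1}.
\]
Letting $\gamma\uparrow1$ in the first bound and $\gamma\downarrow1$ in
the second shows that $K$ exists and is given by (\ref{eq:Kr}).

\medskip
\emph{Step 3: The constants.} Write $r=r(1)$ and $r'=r'(1)$. At $\gamma=1$
we have $c^2-4a^2=(1-a^2-Q)^2+4Q$, so $r=1+P=R_e$. If $Q>0$, then $r>1$,
and (\ref{eq:quad}) and its derivative give
\[
r'\,(1-a^2/r^2)=Q=(r-1)(r-a^2)/r .
\]
Therefore
\[
r-r'=1+(r-1)\left(1-\frac{r(r-a^2)}{r^2-a^2}\right)
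=1+\frac{a^2(r-1)^2}{r^2-a^2}=\tilde R_e .
\]
If $Q=0$, then $r-r'=1=\tilde R_e$ as well. This proves
(\ref{eq:tangent}), which turns (\ref{eq:Kr}) into (\ref{eq:main}).

\medskip
\emph{Step 4: The meaning of the constants.} The ratio $r_n(\gamma)$ is a
Schur complement, so it is the least error variance in predicting $v_n$
from $v_1,\dots,v_{n-1}$:
\begin{equation}\label{eq:min}
r_n(\gamma)=\min\{\,\|\gbf\|^2+\gamma\,\gbf^T\Tbf_n\gbf\ :\
\gbf\in\mathbb R^n\text{ has last entry }1\,\}.
\end{equation}
If $\gbf_n$ is the minimizer for $\gamma=1$, then $e_n=\gbf_n^T\ybf_n$.
Thus $\Ebb_1e_n^2=r_n(1)\to R_e$. Under $H_1$, $e_n$ is the prediction
error for $s_n$ plus the independent term $w_n$, so the variance of that
error tends to $R_e-1=P$.

Next, $x_n=\Ebb_0e_n^2=\|\gbf_n\|^2$ lies in $[1,r_n(1)]$. Using $\gbf_n$
in (\ref{eq:min}) gives $r_n(\gamma)\le x_n+\gamma(r_n(1)-x_n)$. Hence
every limit point $x$ of $\{x_n\}$ satisfies
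\begin{equation}\label{eq:line}
r(\gamma)\le\ell(\gamma):=x+\gamma\,(r(1)-x)\qquad\text{for all }\gamma>0,
\end{equation}
with equality at $\gamma=1$. So $\ell$ is the tangent at $1$, which means
$x=r(1)-r'(1)$. Thus $x_n\to\tilde R_e$.

\medskip
\emph{Step 5: The spectral form.} Let $a<1$ and $b=a/r(\gamma)$. By
(\ref{eq:quad}),
\[
1+\gamma S_s(\omega)=r(\gamma)\,|1-be^{j\omega}|^2/|1-ae^{j\omega}|^2 .
\]
The power series of the logarithm shows that $\log|1-be^{j\omega}|$ and
$\log|1-ae^{j\omega}|$ have mean zero. Hence
$\log r(\gamma)=\frac1{2\pi}\int_0^{2\pi}\log(1+\gamma S_s)\,d\omega$.
Substituting this and its derivative into (\ref{eq:Kr}) gives
(\ref{eq:Kspec}). \hfill$\blacksquare$

\bigskip
\noindent\emph{Proof of Theorem \ref{th:corr}}

Take $\gamma=1$ and $a<1$, and put $\theta=(1+a^2)/(1-a^2)$. Then
$\Delta^2=1+2\Gamma\theta+\Gamma^2$, and (\ref{eq:quad}) gives
\begin{equation}\label{eq:pm}
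r+a^2/r=c=(1-a^2)(\theta+\Gamma),\qquad
r-a^2/r=\sqrt{c^2-4a^2}=(1-a^2)\Delta .
\end{equation}
So $r'/r=Q/(r-a^2/r)=\Gamma/\Delta$. Adding the two equations and
eliminating $\theta$,
\[
r=\frac{\theta+\Gamma+\Delta}{\theta+1}
=\frac{(\Delta+\Gamma)^2-1}{\Delta^2-(1-\Gamma)^2}
=\frac{\Delta+1+\Gamma}{\Delta+1-\Gamma}.
\]
Now (\ref{eq:Kr}) gives (\ref{eq:KD}). As $a$ goes from $0$ to $1$,
$\Delta$ increases continuously from $1+\Gamma$ to $\infty$. In the limit
$K$ tends to $0$, its value at $a=1$, so $K$ is continuous on $[0,1]$.
Furthermore,
\[
\frac{dK}{d\Delta}
=\frac{\Gamma\,[\,2-\Gamma^2-(\Delta-1)^2\,]}
{2\Delta^2\,[(\Delta+1)^2-\Gamma^2]} .
\]
The bracket in the numerator decreases strictly from $2(1-\Gamma^2)$ to
$-\infty$. This proves (i). If $\Gamma<1$, the bracket changes sign exactly
once, at $\Delta=1+\rho$, and solving for $a^2$ gives (\ref{eq:astar}).
Finally, (\ref{eq:pm}) gives $2(r+a^4/r)=(1+a^2)c+(1-a^2)^2\Delta$. So the
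left side of (\ref{eq:stat}) equals
\[
(1-a^2)^2(\Gamma\theta+\Gamma^2-\Delta)
=\tfrac12(1-a^2)^2\,[(\Delta-1)^2+\Gamma^2-2],
\]
whose only zero in $[0,1)$ is $a^*$. \hfill$\blacksquare$

\bigskip
\noindent\emph{Proof of Theorem \ref{th:snr}}

The function $\log x+1/x$ is strictly increasing for $x\ge1$, and
$S_y(\omega)\ge1$ is strictly increasing in $\Gamma$. So (\ref{eq:Kspec})
gives the monotonicity. By (\ref{eq:quad}), $1+Q\le r(1)\le2+Q$ with
$Q=\Gamma(1-a^2)$. Also $r'(1)/r(1)=\Gamma/\Delta\to1$ as
$\Gamma\to\infty$. The expansion follows from (\ref{eq:Kr}).
\hfill$\blacksquare$

\bigskip
\noindent\emph{Proof of Theorem \ref{th:vec}}

\emph{(i)} Steps 2 and 4 above use only two facts about the signal: that
$r_n(\gamma)$ has a positive limit $r(\gamma)$ for each $\gamma>0$, and
that $r$ is differentiable at $1$. From these they give (\ref{eq:Kr}),
$\Ebb_1e_n^2\to r(1)$ and $\Ebb_0e_n^2\to r(1)-r'(1)$, which is the claim.
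We verify both facts.

By stationarity, putting a zero in front of $\gbf$ does not change the
objective in (\ref{eq:min}). So $r_n(\gamma)$ is nonincreasing in $n$ and
has a limit $r(\gamma)\ge1$. The line $\ell$ in (\ref{eq:line}) was
obtained without using differentiability. Each eigenvalue $\tau\ge0$ of
$\Tbf_n$ satisfies $(1+\gamma\tau)(1+\tau/\gamma)\ge(1+\tau)^2$. Hence
$r(\gamma)\,r(1/\gamma)\ge r(1)^2$, and so
\[
\ell(1)^2/\ell(1/\gamma)\ \le\ r(\gamma)\ \le\ \ell(\gamma).
\]
The outer functions have the same value and the same derivative at
$\gamma=1$. Therefore $r$ is differentiable there.

\medskip
\emph{(ii)} This part is the usual steady-state projection calculation
(cf.\ \cite{KSH}), followed by the tangent argument. Extend the stationary
model under $H_1$ to all integer times. Let $\hat\sbf_i$ be the projection
of $\sbf_i$ on $\{y_l:l<i\}$, and let $\Pbf$ be the covariance of
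$\sbf_i-\hat\sbf_i$. The sequence $\varepsilon_i=y_i-\hbf^T\hat\sbf_i$ is
white. Its variance $1+\hbf^T\Pbf\hbf$ is the prediction error variance
from the infinite past, so it equals $\lim r_n(1)=R_e$. Projecting
$\sbf_{i+1}$ on $\{y_l:l<i\}$ and on $\varepsilon_i$ gives
\begin{equation}\label{eq:filt}
\hat\sbf_{i+1}=\Abf\hat\sbf_i+\kbf\varepsilon_i=\Fbf\hat\sbf_i+\kbf y_i,
\qquad \Pbf=\Abf\Pbf\Abf^T+\Bbf\Qbf\Bbf^T-R_e\kbf\kbf^T .
\end{equation}
The last equation is (\ref{eq:ric}).

Any symmetric solution of (\ref{eq:ric}) satisfies $\Fbf\Pbf\hbf=\kbf$ and
$\Fbf\Pbf\Abf^T=\Pbf-\Bbf\Qbf\Bbf^T$. Hence, for any vector $\kbf_1$ and
$\Fbf_1=\Abf-\kbf_1\hbf^T$,
\begin{equation}\label{eq:joseph}
\Pbf=\Fbf\Pbf\Fbf_1^T+\Bbf\Qbf\Bbf^T+\kbf\kbf_1^T .
\end{equation}
Suppose that $\zbf^H\Fbf=\lambda\zbf^H$ with $\zbf\ne\mathbf0$ and
$|\lambda|\ge1$. Our $\Pbf$ is positive semidefinite, so (\ref{eq:joseph})
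with $\kbf_1=\kbf$ forces $\zbf^H\kbf=0$. Then
$\zbf^H\Abf=\lambda\zbf^H$, contradicting the stability of $\Abf$. So
$\Fbf$ is stable. If $\Pbf_1$ is another stabilizing solution, with gain
$\kbf_1$, subtract from (\ref{eq:joseph}) the transpose of its counterpart
for $\Pbf_1$. This gives $\Pbf-\Pbf_1=\Fbf(\Pbf-\Pbf_1)\Fbf_1^T$, and
iterating shows that $\Pbf_1=\Pbf$.

Since $\Fbf$ is stable, (\ref{eq:filt}) yields a filter with summable
coefficients,
\begin{equation}\label{eq:white}
\varepsilon_i=y_i-\sum_{l\ge1}\hbf^T\Fbf^{l-1}\kbf\;y_{i-l}.
\end{equation}
When its input is noise alone, its output variance is
$x=1+\hbf^T\tilde\Pbf\hbf$, where
$\tilde\Pbf=\sum_{l\ge0}\Fbf^l\kbf\kbf^T(\Fbf^T)^l$ is the unique solution
of the stated Lyapunov equation. When its input is
$\sqrt\gamma\,s_i+w_i$, the output variance is therefore
$x+\gamma(R_e-x)$. Using truncations of the filter in (\ref{eq:min}) shows
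that this is at least $r(\gamma)$. Thus (\ref{eq:line}) holds for this
$x$, and $x=r(1)-r'(1)=\tilde R_e$.

Finally, the filter (\ref{eq:white}) has transfer function
\[
G(z)=1-z\,\hbf^T(\Ibf-z\Fbf)^{-1}\kbf
=\frac{\det(\Ibf-z\Abf)}{\det(\Ibf-z\Fbf)},
\]
where $z$ denotes the unit delay. It has no zeros or poles in $|z|\le1$,
and $G(0)=1$, so $\log|G|$ has mean zero on the unit circle. By Parseval's
identity, $|G|^2$ has mean $\tilde R_e$ there. Since $\{\varepsilon_i\}$
is white under $H_1$, we have $S_y(\omega)=R_e/|G(e^{-j\omega})|^2$. So
$\log S_y$ has mean $\log R_e$ and $1/S_y$ has mean $\tilde R_e/R_e$.
Hence (\ref{eq:Kspec}) equals (\ref{eq:main}). \hfill$\blacksquare$

\end{document}
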